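\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\diamond$}

\newcommand{\ploi}{PL_o(I)}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ws}{\mathscr{R}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\depth}{\operatorname{depth}}

\title{A Short Classification of the Solvable and Non-solvable Groups of
Piecewise-linear Homeomorphisms of the Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bleak described the solvable subgroups of $\ploi$ and of Thompson's group $F$
up to isomorphism, computed their derived lengths geometrically, and showed
that one group $W$ embeds in all of the non-solvable subgroups. We give short,
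self-contained proofs of these theorems. The solvable case is settled by
comparing a ratio of lengths at the two ends of an interval. The non-solvable
case is settled by moving a compact set off itself.
\end{abstract}

\section{Introduction}

We study the subgroups of $\ploi$, the group of increasing homeomorphisms of
$I=[0,1]$ that are piecewise linear with finitely many breakpoints. Thompson's
group $F$ is the subgroup whose elements have dyadic rational breakpoints and
slopes that are powers of two. Bleak determined which subgroups of these groups
are solvable, and what the solvable ones are, in his dissertation \cite{BDiss}
and the three papers \cite{BGeo,BAlg,BMin} drawn from it. Navas \cite{Navas}
independently described the finitely generated solvable subgroups with
connected support.

Our purpose is to prove Bleak's classification again, in full generality and
from first principles. The theorems are his. No result from the literature is
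assumed in the proofs.

\subsection{The solvable classification}

Throughout, $H\wr\Z=(\bigoplus_{\Z}H)\rtimes\Z$ is the restricted wreath
product. A \emph{bounded direct sum} is a direct sum of countably many solvable
groups whose derived lengths have a common finite bound. Let $\ws$ be the
smallest non-empty class of groups closed under isomorphism, passage to
subgroups, the operation $H\mapsto H\wr\Z$, and bounded direct sums.

\begin{theorem}\label{thm:solv}
A group lies in $\ws$ if and only if it is isomorphic to a solvable subgroup of
$\ploi$. The same holds with $F$ in place of $\ploi$.
\end{theorem}

\subsection{Key groups}

Starting from $G_0=W_0=1$, put
\[
G_n=\bigoplus_{i\in\Z}(G_{n-1}\wr\Z),\qquad
W_n=W_{n-1}\wr\Z,\qquad
W=\bigoplus_{n\geq1}W_n .
\]
A countable direct sum of copies of $G_n$ embeds in $G_n$, and $W_n$ is
generated by $n$ elements.

\subsection{Further algebraic statements}

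\begin{theorem}\label{thm:Gn}
A solvable subgroup of $\ploi$ of derived length $n$ embeds in $G_n$. A group
lies in $\ws$ if and only if it embeds in some $G_n$.
\end{theorem}

\begin{theorem}\label{thm:W}
A subgroup of $\ploi$, and in particular a subgroup of $F$, is non-solvable if
and only if $W$ embeds in it.
\end{theorem}

Bleak also gives conditions under which groups larger than $W$ embed (see
\cite{BDiss,BMin}, and \cite{BBH} for a later strengthening). We neither use
nor reprove these supplements to the classification.

\subsection{Geometry}

Groups act on the right. The \emph{support} $\Supp(G)$ of $G\leq\ploi$ is the
open set of points moved by some element of $G$, and its components are the
\emph{orbitals} of $G$. The support and orbitals of an element $g$ are those of
$\langle g\rangle$. A \emph{tower} of $G$ is a set of intervals, totally
ordered by inclusion, each of which is an orbital of some element of $G$. Its
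\emph{height} is its cardinality, and $\depth(G)$ is the supremum of the
heights of the finite towers of $G$. (Bleak labels each interval of a tower
with an element, which does not affect heights.) We write $\ell(G)$ for the
derived length of $G$, with $\ell(G)=\infty$ if $G$ is non-solvable.

\begin{theorem}\label{thm:geo}
Every $G\leq\ploi$ satisfies $\ell(G)=\depth(G)$.
\end{theorem}

\subsection{Comparison with earlier arguments}

The proofs in \cite{BDiss} begin with the ways in which the orbitals of
individual elements can overlap. They pass through balanced groups, transition
chains, exemplary towers, split groups and infinitely iterated wreath products.
They also call on Brin's ubiquity theorem \cite{BrinU} and on the theory of
centralizers of Brin and Squier \cite{BS2}. All of this can be avoided by
working with the derived group $G'$ as a whole.

If $G$ is solvable and has one orbital, we cut that orbital at points fixed by
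$G'$. The one delicate step is to show that the slopes at an end of the orbital
form a cyclic group (Lemma~\ref{lem:cyclic}). Bleak proves this for balanced
groups \cite[\S3.3]{BAlg}, using \cite{BS2} in the abelian case and a
perturbation otherwise. We use a single count of breakpoints along orbits, in
the spirit of the invariants of \cite{BS2}. Fixed sets of normal subgroups are
a standard tool for solvable actions on the line. Decompositions over a
fundamental domain like our Proposition~\ref{prop:wreath} appear in
\cite{Navas,BAlg,BKM}.

If $G$ is non-solvable, we use one element of $G$ to displace a finitely
generated subgroup of $G'$ in all orbitals at once. This tool is known. Hyde
and Moore \cite[\S2]{HM} state it without proof and trace it to Brin and Squier
\cite{BS1}, and displacement of this kind is applied to stable commutator
length and bounded cohomology in \cite{Cal,CFLM}. Our observation is that
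Theorem~\ref{thm:W} follows from it by two short inductions. The first of these
extends the result of Guba and Sapir \cite{GS} that non-abelian subgroups
contain $\Z\wr\Z$.

\section{Classification of the solvable subgroups}

After some preliminaries we realize the groups $G_n$ in $F$. We then analyze a
solvable group with one orbital, and finish by induction on derived length.

\subsection{Supports in $\ploi$}

We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, so that
$\Supp(g^h)=\Supp(g)h$. If $J$ is an open interval preserved by $G\leq\ploi$,
then the \emph{projection} of $g\in G$ to $J$ is the element of $\ploi$ that
agrees with $g$ on $J$ and is the identity elsewhere. Projection is a
homomorphism, and we denote its image by $G_J$.

The following facts are standard and go back to \cite{BS1}.

\begin{remark}\label{rk:basic}
Let $G\leq\ploi$ and let $A$ be an orbital of $G$.
\begin{enumerate}
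\item Each $g\in G$ has finitely many orbitals. If the fixed points of $g$ in
$A$ accumulate at an end of $A$, then $g$ is the identity near that end in $A$.
\item Every non-empty $G$-invariant subset of $A$ accumulates at both ends of
$A$. In particular, for $x,y\in A$ there is $h\in G$ with $xh>y$.
\item If $g\in G'$, then the closure of $\Supp(g)$ is contained in $\Supp(G)$.
\end{enumerate}
\end{remark}

\begin{proof}
The first point holds because the fixed set of $g$ is a finite union of points
and closed intervals. For the second, the infimum and supremum of an invariant
set are fixed by $G$, so they cannot lie in $A$. For the third, suppose that
$G$ fixes $p$. Each one-sided slope at $p$ is a homomorphism from $G$ to an
abelian group. It takes the value $1$ on $g$, so $g$ is the identity on a
neighborhood of $p$ in $I$.
\end{proof}

\subsection{Wreath products, and the groups $G_n$ in $F$}

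\begin{lemma}\label{lem:wreath}
\leavevmode
\begin{enumerate}
\item Let $K\leq\ploi$ and $1\neq t\in\ploi$. If the sets $\Supp(K)t^k$,
$k\in\Z$, are pairwise disjoint, then $\langle K,t\rangle\cong K\wr\Z$.
\item For any solvable group $K$ we have $\ell(K\wr\Z)=\ell(K)+1$. Hence
$\ell(G_n)=\ell(W_n)=n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point is clear if $K=1$, since $\ploi$ is torsion-free. Otherwise,
the groups $K^{t^k}$ have disjoint supports, so they generate their direct sum,
and $t$ shifts the summands. This sum preserves $\Supp(K)$, while no
non-trivial power of $t$ does. So the sum meets $\langle t\rangle$ trivially,
and the first point follows.

For the second point, let $t$ generate the top group $\Z$. The group
$(K\wr\Z)'$ lies in $\bigoplus_{\Z}K$. It contains $[u,t]=u^{-1}u^t$ for each
$u$ in the zeroth summand, so it projects onto that summand. Its derived length
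is therefore $\ell(K)$.
\end{proof}

\begin{lemma}\label{lem:realize}
Each $G_n$ embeds in $F$.
\end{lemma}

\begin{proof}
Let $t\in F$ have slopes $2$, $1$, $\frac12$ on $[0,\frac14]$,
$[\frac14,\frac12]$, $[\frac12,1]$, so that $t$ sends $\frac14$ to $\frac12$.
Rescaling by $x\mapsto(x+1)/4$ turns any $H\leq F$ into an isomorphic subgroup
of $F$ supported in $(\frac14,\frac12)$. By Lemma~\ref{lem:wreath}, $H\wr\Z$
embeds in $F$. Hence so does $(H\wr\Z)\wr\Z$, and so does its subgroup
$\bigoplus_{\Z}(H\wr\Z)$. Now induct on $n$.
\end{proof}

\subsection{The slope homomorphism}

In this subsection $G\leq\ploi$ is solvable and has exactly one orbital
$A=(a,b)$. Let $\lambda(g)$ be the right-hand slope of $g\in G$ at $a$, so that
$\lambda$ is a homomorphism to the multiplicative group of positive reals. Put
\[
X=\{x\in A \mid xg=x\text{ for all }g\in G'\}.
\]
The set $X$ is closed in $A$, and it is $G$-invariant because $G'$ is normal.
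Moreover,
\begin{equation}\label{eq:comm}
xgh=xhg\qquad\text{for all $x\in X$ and $g,h\in G$.}
\end{equation}

\begin{lemma}\label{lem:X}
The set $X$ is non-empty.
\end{lemma}

\begin{proof}
Suppose $X$ is empty. Then $H=G'$ has support $A$, and by
Remark~\ref{rk:basic}(3) each element of $H$ is the identity near $a$ and $b$.
We show that these two properties pass from any group $H$ to $H'$. No term of
the derived series of $G$ can then be trivial, which is a contradiction.

Only the first property needs checking. Given $p\in A$, choose $u\in H$ moving
$p$. The support of $u$ lies in a compact subinterval of $A$, so
Remark~\ref{rk:basic}(2) provides $s\in H$ with
$\Supp(u)s\cap\Supp(u)=\emptyset$. Then $[u,s]=u^{-1}u^s$ agrees with $u^{-1}$
on $\Supp(u)$, and so it moves $p$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $g\in G$. If $\lambda(g)=1$, then $g$ fixes $X$ pointwise and is the
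identity near $a$ and $b$. If $\lambda(g)>1$, then $zg>z$ for all $z\in A$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of points of $X$ fixed by $g$. By \eqref{eq:comm}, both $Y$
and $X\setminus Y$ are $G$-invariant.

Suppose that $g$ fixes some $p\in A$. The set $X\cap[p,b)$ is non-empty by
Lemma~\ref{lem:X} and Remark~\ref{rk:basic}(2). It has a least point, which $g$
must fix. So $Y$ is non-empty and accumulates at both ends of $A$, and
therefore $g$ is the identity near both ends. Now the invariant set
$X\setminus Y$ does not accumulate at $a$, so it is empty.

If $\lambda(g)=1$, then $g$ does fix a point of $A$, and the first statement
follows. If $\lambda(g)>1$, then $g$ is not the identity near $a$, so it fixes
no point of $A$. Since $zg>z$ near $a$, the same is true throughout $A$.
\end{proof}

\begin{lemma}\label{lem:cyclic}
The group $\lambda(G)$ is infinite cyclic.
\end{lemma}

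\begin{proof}
Fix $x\in X$. Some element of $G$ moves $x$, so by Lemma~\ref{lem:dichotomy}
there is $g\in G$ with $\lambda(g)>1$. Let $r$ be the number of breakpoints of
$g$, and let $B$ be the union of their $\langle g\rangle$-orbits. The interval
$(x,xg)$ meets each $\langle g\rangle$-orbit at most once, so it contains at
most $r$ points of $B$.

\smallskip
\noindent\textbf{Claim.} \emph{If $y\in X$, $h\in G$ and $\lambda(h)>1$, then
$(y,yh^2)$ meets $B$.}
\smallskip

Suppose not, and put $J=[y,yh^2]$. Then $g$ is affine on $Jg^k$ for every
$k\in\Z$, so every power of $g$ is affine on $J$. By \eqref{eq:comm}, $g^k$
sends $y$, $yh$, $yh^2$ to $z$, $zh$, $zh^2$, where $z=yg^k$. Affine maps
preserve ratios of lengths, so
\[
\frac{zh^2-zh}{zh-z}
\]
does not depend on $k$. This ratio is the average slope of $h$ on $[z,zh]$. As
$k\to-\infty$ we have $z\to a$, and the ratio eventually equals $\lambda(h)>1$.
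As $k\to+\infty$ we have $z\to b$, and the ratio eventually equals the
left-hand slope of $h$ at $b$. That slope is less than $1$, because $h$ fixes
$b$ and moves every point of $A$ to the right. This contradiction proves the
claim.

\smallskip
Now suppose that $h\in G$ satisfies $1<\lambda(h)<\lambda(g)^{1/(2r+2)}$.
Lemma~\ref{lem:dichotomy}, applied to $h^{-(2r+2)}g$ at the point $xh^{2r+2}$,
gives $xh^{2r+2}<xg$. The $r+1$ disjoint intervals $(xh^{2j},xh^{2j+2})$, for
$0\leq j\leq r$, therefore lie in $(x,xg)$. By the claim each of them meets
$B$, which is impossible. So no such $h$ exists. Thus $\lambda(G)$ is a
non-trivial discrete subgroup of the positive reals, and hence is infinite
cyclic.
\end{proof}

\subsection{Solvable groups with one orbital}

\begin{proposition}\label{prop:wreath}
Let $G\leq\ploi$ be solvable with exactly one orbital. Then there is
$K\leq\ploi$ such that
\begin{enumerate}
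\item $G$ embeds in $K\wr\Z$,
\item $K$ is a quotient of $G'$, and
\item $\depth(G)\leq\depth(K)+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Keep the notation of the previous subsection, and let $N=\ker\lambda$. Choose
$t\in G$ such that $\lambda(t)>1$ generates $\lambda(G)$. Then
$G=\langle N,t\rangle$. Choose $x\in X$ and put $D=(x,xt)$. The points $xt^k$,
$k\in\Z$, cut $A$ into the intervals $Dt^k$. These points lie in $X$, so $N$
fixes them by Lemma~\ref{lem:dichotomy}. Let $K=N_D$.

For the first point, let $u\in N$. Since $u$ is the identity near $a$ and $b$,
it is the product of its projections to finitely many of the $Dt^k$. Its
projection to $Dt^k$ lies in $K^{t^k}$, because $t^kut^{-k}\in N$. Hence
$G\leq\langle K,t\rangle$, and this group is isomorphic to $K\wr\Z$ by
Lemma~\ref{lem:wreath}.

For the second point, $G'\leq N$, so projection to $D$ maps $G'$ into $K$. If
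$u\in N$ and $k$ is large, then $\Supp(u)t^k$ lies to the right of $D$, and so
$[u,t^k]$ agrees with $u^{-1}$ on $D$. The map is therefore onto.

For the third point, Lemma~\ref{lem:dichotomy} shows that $A$ is the only
orbital of any element outside $N$. Take a tower of $G$, and discard $A$ if it
occurs. Each remaining interval is an orbital of an element of $N$, so it lies
in some $Dt^k$. As the intervals are nested, $k$ is the same for all of them.
Their images under $t^{-k}$ form a tower of $K$.
\end{proof}

\subsection{Derived length, towers, and the class $\ws$}

\begin{lemma}\label{lem:upper}
If $G\leq\ploi$ and $\ell(G)\leq n$, then $G$ embeds in $G_n$ and
$\depth(G)\leq n$.
\end{lemma}

\begin{proof}
We induct on $n$, the case $n=0$ being trivial. For each orbital $A$ of $G$,
the quotient $G_A$ has $A$ as its only orbital. Let $K(A)$ be the group that
Proposition~\ref{prop:wreath} provides for $G_A$. It is a quotient of $(G_A)'$,
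so $\ell(K(A))\leq n-1$. By induction, $K(A)$ embeds in $G_{n-1}$ and has depth
at most $n-1$. Thus $G_A$ embeds in $G_{n-1}\wr\Z$ and has depth at most $n$.

The group $G$ has countably many orbitals, and by Remark~\ref{rk:basic}(1) each
element acts non-trivially on only finitely many of them. So there are
embeddings
\[
G\hookrightarrow\bigoplus_A G_A\hookrightarrow\bigoplus_A(G_{n-1}\wr\Z)
\hookrightarrow G_n .
\]
Finally, a non-empty tower of $G$ lies in a single orbital $A$ and is a tower
of $G_A$, so its height is at most $n$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $G\leq\ploi$ and $\ell(G)\geq n\geq1$, then $G$ has a tower of height $n$.
\end{lemma}

\begin{proof}
This is clear for $n=1$. For $n>1$, induction gives a tower of $G'$ of height
$n-1$. Let $(p,q)$ be its largest interval. By Remark~\ref{rk:basic}(3),
$[p,q]$ lies in an orbital of $G$, so there is $h\in G$ with $ph>q$. Then $h$
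moves every point of $[p,q]$, and we may add to the tower the orbital of $h$
that contains $[p,q]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
Lemma~\ref{lem:upper} gives $\depth(G)\leq\ell(G)$, and Lemma~\ref{lem:lower}
gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:solv} and~\ref{thm:Gn}]
The first statement of Theorem~\ref{thm:Gn} is contained in
Lemma~\ref{lem:upper}. Let $\mathscr{S}$ be the class of groups that embed in
some $G_n$. Every solvable subgroup of $\ploi$ lies in $\mathscr{S}$, by
Lemma~\ref{lem:upper}. Every group in $\mathscr{S}$ is isomorphic to a solvable
subgroup of $F$, by Lemmas~\ref{lem:wreath} and~\ref{lem:realize}. It remains
to prove that $\mathscr{S}=\ws$.

The class $\ws$ contains the trivial group, hence each $G_n$, hence all of
$\mathscr{S}$. For the other inclusion we check that $\mathscr{S}$ is closed
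under the operations defining $\ws$. This is clear for subgroups. If $H$ embeds
in $G_n$, then $H\wr\Z$ embeds in $G_{n+1}$. Lastly, take countably many groups
in $\mathscr{S}$, all of derived length at most $n$. Each is isomorphic to a
subgroup of $F$, so each embeds in $G_n$ by Lemma~\ref{lem:upper}. Their direct
sum then embeds in $G_n$ as well.
\end{proof}

Two more of Bleak's conclusions follow at once.

\begin{corollary}
Every solvable subgroup of $\ploi$ is countable, and every virtually solvable
subgroup of $\ploi$ is solvable.
\end{corollary}

\begin{proof}
The groups $G_n$ are countable. A subgroup of finite index in $G$ contains a
positive power of each element of $G$. It therefore has the same towers as $G$,
and so the same derived length.
\end{proof}

\section{Classification of the non-solvable subgroups}

From the previous section we need only Remark~\ref{rk:basic} and
Lemma~\ref{lem:wreath}.

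\subsection{Displacing supports}

We say that $t$ \emph{displaces} a set $J$ if $Jt\cap J=\emptyset$. The next
two lemmas make up the known tool discussed in the introduction, and we claim
no priority for them.

\begin{lemma}\label{lem:displace}
Let $A_1,\ldots,A_m$ be distinct orbitals of $G\leq\ploi$, and let
$J_i\subset A_i$ be compact intervals. Then some $t\in G$ displaces every
$J_i$.
\end{lemma}

\begin{proof}
We induct on $m$, with nothing to prove for $m=0$. Write $J_m=[x,y]$ and choose
$h\in G$ with $xh>y$. For $i<m$, let $L_i\subset A_i$ be a compact interval
containing $J_i$, $J_ih$ and $J_ih^{-1}$. By induction, some $g\in G$ displaces
all of the $L_i$. For $i<m$, the element $g$ displaces $J_i$. So does $hgh$,
since
\[
J_ihgh\cap J_i=(J_ihg\cap J_ih^{-1})h\subset(L_ig\cap L_i)h=\emptyset .
\]
If $yg<x$, then $g$ also displaces $J_m$, and we take $t=g$. If $yg\geq x$,
then
\[
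xhgh>ygh\geq xh>y,
\]
so $hgh$ displaces $J_m$, and we take $t=hgh$.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $G\leq\ploi$ and let $K$ be a finitely generated subgroup of $G'$. Then
there is $t\in G$ such that the sets $\Supp(K)t^k$, $k\in\Z$, are pairwise
disjoint.
\end{lemma}

\begin{proof}
The support of $K$ is the union of the supports of its generators. By
Remark~\ref{rk:basic}(3), its closure is a compact subset of $\Supp(G)$. So
$\Supp(K)$ is covered by finitely many compact intervals $J_i$ lying in
distinct orbitals $A_i$ of $G$. Let $t\in G$ displace every $J_i$. Then $J_it$
lies entirely on one side of $J_i$. Since $t$ preserves order, the intervals
$J_it^k$, $k\in\Z$, are pairwise disjoint. They all lie in $A_i$, so they also
miss the translates of $J_j$ for $j\neq i$.
\end{proof}

\subsection{Finding $W$}

\begin{lemma}\label{lem:Wn}
If $G\leq\ploi$ and $\ell(G)\geq n\geq1$, then $W_n$ embeds in $G$.
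\end{lemma}

\begin{proof}
For $n=1$, any non-trivial element generates a copy of $W_1\cong\Z$. For $n>1$,
induction gives a copy $K$ of $W_{n-1}$ in $G'$. This group is non-trivial and
finitely generated. If $t$ is as in Lemma~\ref{lem:shift}, then $t\neq1$, and
$\langle K,t\rangle\cong W_{n-1}\wr\Z=W_n$ by Lemma~\ref{lem:wreath}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
Since $\ell(W_n)=n$ for all $n$, a group containing $W$ is non-solvable.

Conversely, let $G\leq\ploi$ be non-solvable. Then $G'$ is non-solvable, so by
Lemma~\ref{lem:Wn} it contains a copy $H_n$ of $W_n$ for every $n\geq1$. We
choose copies $K_n\leq G'$ of $W_n$ with pairwise disjoint supports, one at a
time. Given $K_1,\ldots,K_{n-1}$, apply Lemma~\ref{lem:shift} to the finitely
generated group
\[
K=\langle K_1,\ldots,K_{n-1},H_n\rangle\leq G'
\]
to obtain $t\in G$, and put $K_n=H_n^{\,t}$. This group lies in $G'$ because
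$G'$ is normal. Its support lies in $\Supp(K)t$, and so misses the supports of
$K_1,\ldots,K_{n-1}$.

Groups with pairwise disjoint supports generate their direct sum. Hence the
groups $K_n$ generate a copy of $\bigoplus_{n\geq1}W_n=W$ in $G$.
\end{proof}

\end{document}
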